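# An exact crossover law behind the scaling relations of brain activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coarse-grained brain activity yields exponents $\alpha$, $\beta$ and $\epsilon$ for the variance, the log probability of silence and the largest covariance eigenvalue. Measured values lie near the line $\beta=(3-\alpha)/2$, $\epsilon=\alpha-1$. We determine how these exponents are related for thresholded Gaussian signals with an arbitrary nonnegative correlation matrix. For weak, balanced correlations, the log probability of silence per region is an explicit function of the normalized variance, with an error bound that is uniform in cluster size. Its logarithmic slope stays near $-1/2$ over the experimental range and then drifts to $-1$, so the line is a crossover. Allowing any correlation strength, we find the full set of asymptotic exponents and prove that balanced clusters obey $\beta=2-\alpha$. The sparse limit of the same curve governs Poisson neurons with heterogeneous firing rates.

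---

Relations among critical exponents began as inequalities and numerical coincidences, and the renormalization group later showed which of them are exact [1]. It also taught physicists to separate asymptotic exponents from effective ones, which are measured over a finite range of scales.

This distinction matters for the brain, where only a few octaves are accessible. The phenomenological renormalization group (PRG) repeatedly merges the most correlated units [2], and it has revealed scaling in both spiking and fMRI data [3,4]. Castro, Raposo, Copelli and Santos [5] found that the exponents of 714 subjects, measured on clusters of up to 64 regions, fall on a line. They proposed the relations

$$
\beta=\frac{3-\alpha}{2},\qquad \epsilon=\alpha-1. \tag{1}
$$

Recently, Liu, Abdelaleem and Sederberg [6] reported that most of the mouse recordings they surveyed lie near the first relation, as do simulations of a latent-variable model [7]. Its theoretical basis is less secure. The mean-field argument in the arXiv version of Ref. [5] assumes equal covariances and obtains $\beta$ from a mean energy. However, the product in its Eq. (10) telescopes, so that energy is exactly $K/2$ for $K$ regions, whatever the covariance. We have not examined the revised derivation in the journal version.

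Probabilities of silence have also been studied in other fields. In cosmology, the log probability of a void per expected galaxy is modeled as a function of the Fano factor $m$ [8,9]. Its expansion begins with $1-(m-1)/2$, and the Saslaw–Hamilton model gives $m^{-1/2}$ [10]. In probability theory, the large-volume decay of silence is known for stationary Gaussian fields with long-range correlations [11–13]. PRG clusters, however, are finite and need not have any stationary geometry.

In this Letter, we derive the law that replaces Eq. (1), for finite clusters with heterogeneous correlations. Let $X_1,\dots,X_K$ be the z-scored signals of one cluster, taken to be jointly Gaussian with correlation matrix $R$. Activity is $\sigma_i=1$ if $X_i>h$ and $\sigma_i=0$ otherwise, with $h>0$; Ref. [5] uses $h=2$. The observables are the variance $M_2$ of $\sum_i\sigma_i$, the probability $P_0$ that all $\sigma_i$ vanish, and the largest eigenvalue $\lambda_1$ of the covariance matrix $C$ of the $\sigma_i$:

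$$
M_2\sim K^{\alpha},\qquad F=-\log P_0\sim K^{\beta},\qquad \lambda_1\sim K^{\epsilon}. \tag{2}
$$

We write $Z$ for a standard normal variable, with density $\varphi$ and distribution function $\Phi$, and set

$$
f=-\log\Phi,\quad g=\frac{\varphi}{\Phi},\quad p=1-\Phi(h),\quad v=p(1-p),\quad \kappa=\frac{\varphi(h)^2}{v},\quad m=\frac{M_2}{Kv}.
$$

Unless stated otherwise, $R_{ij}\ge0$. The row sums $\Lambda_i=\sum_jR_{ij}$ have mean $\Lambda$, and two further numbers describe the cluster:

$$
b=\frac{\max_i\Lambda_i}{\min_i\Lambda_i},\qquad \delta=\max_i\,[(R-I)_+]_{ii}. \tag{3}
$$

Here $x_+=\max(x,0)$ and $x_-=(-x)_+$, and functions of a matrix act on its eigenvalues. We call a cluster balanced if $b=1$. This fixes only the row sums and leaves the wiring free. The parameter $\delta$ measures correlation strength. It is at most $1-\lambda_{\min}(R)$, and at most $\frac12\max_i(\sum_{j\ne i}R_{ij}^2)^{1/2}$. In large clusters, $\delta$ can be small while $m$ is arbitrarily large.

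Define a function $\chi_h(m)$ for $m\ge1$ through the parameter $u\ge h$:

$$
m=1+\kappa\,\frac{u-h}{g(u)},\qquad 
\chi_h=\frac{f(u)+\tfrac12(u-h)\,g(u)}{f(h)} . \tag{4}
$$

Our main result is that, for every $K$ and every nonnegative $R$,

$$
1-2(h+1)^2\delta\;\le\;\frac{F}{Kf(h)\,\chi_h(m)}\;\le\;b^2\Big(1+\frac{b\delta}{\kappa}\Big), \tag{5}
$$

$$
1\;\le\;\frac{K\lambda_1}{M_2}\;\le\;b\Big(1+\frac{\delta}{\kappa}\Big). \tag{6}
$$

Thus weakly correlated balanced clusters collapse onto one curve, with no adjustable parameter. For unbalanced clusters the curve remains a lower bound, up to the same error.

Consider balanced clusters of two sizes that differ by at least a factor of two, and define effective exponents as the log–log slopes between them. Taking logarithms in Eqs. (5) and (6) gives, for small $\delta$,

$$
\beta=1-\bar\omega\,(\alpha-1)+O(\delta),\qquad \epsilon=\alpha-1+O(\delta), \tag{7}
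$$

with constants that depend only on $h$. Here $\bar\omega$ is the average, over the range of $\log m$ traversed, of

$$
\omega=-\frac{d\log\chi_h}{d\log m}=\frac{u-h+g(u)/\kappa}{u-h+2f(u)/g(u)} . \tag{8}
$$

Equation (1) is the special case $\bar\omega=1/2$, which corresponds to $\chi=m^{-1/2}$.

Table I shows how well this special case approximates the curve at $h=2$. A variance exponent between 1.2 and 1.6, measured up to $K=64$, corresponds to $m$ between about 2 and 12. There the tabulated values of $\chi_2$ are within 5% of $m^{-1/2}$. The slope is 0.49–0.58, to be compared with the fitted value 0.52 of Ref. [5].

**TABLE I.** Equations (4) and (8) at $h=2$, evaluated from tables of the normal distribution.

| $u$ | $m$ | $\chi_2$ | $\chi_2\sqrt m$ | $\omega$ |
|---|---|---|---|---|
| 2 | 1 | 1 | 1 | 0.506 |
| 2.25 | 2.02 | 0.709 | 1.01 | 0.49 |
| 2.5 | 4.72 | 0.462 | 1.00 | 0.53 |
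| 2.75 | 11.8 | 0.278 | 0.96 | 0.58 |
| 3 | 30.5 | 0.155 | 0.86 | 0.64 |
| 4 | 1960 | 0.0072 | 0.32 | 0.81 |

The plateau is not special to $h=2$. Setting $u=h+W/h$ and letting $h\to\infty$, with $p\sim\varphi(h)/h$, gives

$$
m=1+We^{W},\qquad \chi_\infty=e^{-W}\Big(1+\frac W2\Big),\qquad \omega=\frac{W+e^{-W}}{W+2}. \tag{9}
$$

This slope starts at exactly $1/2$. Its derivative has the sign of $2-(W+3)e^{-W}$, so it has a single minimum, at $W\approx0.58$, and it returns to $1/2$ at $W\approx1.59$. Evaluating Eq. (9) at these points and at $m=64$, where $W\approx3.03$, shows that

$$
0.44<\omega<0.62,\qquad 0.96<\chi_\infty\sqrt m<1.09\qquad(1\le m\le64).
$$

Since $m\le K$, exponents read from this curve between $K=1$ and $K=64$ always satisfy the first relation in Eq. (1) to within 0.021. Yet at every fixed $h$, Eq. (8) gives $1-\omega\sim1/\log m$ as $m\to\infty$.

Our second result identifies the asymptotic regime, and it does not require weak correlations. Take any sequence of nonnegatively correlated clusters with $K\to\infty$ at fixed $h$. Define the exponents as the limits of $\log M_2/\log K$, $\log F/\log K$ and $\log\lambda_1/\log K$, assuming these exist. The possible triples are exactly those with

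$$
\alpha-1\le\epsilon\le\frac\alpha2,\qquad 2-\alpha\le\beta\le1 . \tag{10}
$$

If the clusters are nearly balanced, $b=K^{o(1)}$, this region collapses to the line

$$
\beta=2-\alpha,\qquad \epsilon=\alpha-1 . \tag{11}
$$

For such clusters, Eq. (1) holds asymptotically only at $\alpha=1$. In particular, the equal-covariance model with fixed positive correlation has $\alpha=2$ and $\beta=0$.

The amplitude is also fixed if $b\to1$, $m\to\infty$, and $\eta(L)=\sup_KK^{-1}\operatorname{tr}(R-LI)_+$ tends to zero as $L\to\infty$. In that case

$$
\frac{F\,M_2}{K^2\log m}\longrightarrow\varphi(h)^2 . \tag{12}
$$

Equations (11) and (12) are counterparts of the stationary results [11–13], with balance taking the place of spatial structure.

To derive these results, we first bound $F$ from both sides by a mean-field functional. Let $G(0)=0$ and

$$
G(n)=\min_u\,[f(u)+nu]+\tfrac12n^2\qquad(n>0).
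$$

We have $f'=-g$ and $f''=g(u+g)=1-\operatorname{Var}(Z\mid Z\le u)\in(0,1)$. The minimum is therefore at $g(u)=n$, where $G'(n)=u+n>0$ and $G''(n)=1-1/f''(u)<0$. So $G$ is continuous, increasing and concave, with $G'(0^+)=\infty$ and $G'(\infty)=0$.

For $L>0$, put $s_i=1-[(R-LI)_+]_{ii}\in(0,1]$. We claim that, for every correlation matrix, with entries of either sign, and every vector $\mathbf n\ge0$,

$$
\sum_i\Big[\frac{s_i}{L}G(Ln_i)-hn_i\Big]-\tfrac12\mathbf n^{T}R\mathbf n\;\le\;F\;\le\;\max_{\mathbf n\ge0}J(\mathbf n), \tag{13}
$$

where $J(\mathbf n)=\sum_i[G(n_i)-hn_i]-\frac12\mathbf n^TR\mathbf n$.

Both sides follow from one change of measure. Weighting by $\exp(\mathbf n^T\mathbf X-\frac12\mathbf n^TR\mathbf n)$ shifts the mean of $\mathbf X$ by $R\mathbf n$. Hence, with $t_i=h+(R\mathbf n)_i$,

$$
F=-h\sum_in_i-\tfrac12\mathbf n^TR\mathbf n-\log\Big\langle\prod_iw_i(X_i)\Big\rangle,\qquad w_i(x)=e^{-n_i(t_i-x)}\,\mathbf 1_{x\le t_i}. \tag{14}
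$$

For a single variable and $u=t-n$, completing the square gives

$$
\big\langle e^{-n(t-Z)}\,\mathbf 1_{Z\le t}\big\rangle=e^{-f(u)-nu-n^2/2}\le e^{-G(n)} . \tag{15}
$$

For $n>0$, equality holds when $t=G'(n)$. At that value the weighted variable has mean $n-g(u)=0$.

We start with the upper bound. Since $h>0$ and $G$ is sublinear, $J$ attains its maximum. Since $G'(0^+)=\infty$, the maximizer is interior, so it satisfies $G'(n_i)=t_i$. Each $w_i$ is then bounded and log-concave, with $\langle Zw_i(Z)\rangle=0$. Any such functions obey

$$
\Big\langle\prod_iw_i(X_i)\Big\rangle\ge\prod_i\langle w_i(Z)\rangle . \tag{16}
$$

Equations (14)–(16) give $F\le\max J$. Inequality (16) is a functional form of the centered Gaussian correlation inequality of Nakamura and Tsuji [14], which builds on Ref. [15]. It is stated as Lemma 4.2 of Ref. [16], where the same tilt is applied to orthant probabilities.

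For completeness, we recall the self-convolution argument behind Eq. (16). Normalize $\langle w_i(Z)\rangle=1$ and define

$$
(Tw)(x)=\Big\langle w\Big(\frac{x+Z}{\sqrt2}\Big)\,w\Big(\frac{x-Z}{\sqrt2}\Big)\Big\rangle .
$$

Then $\varphi\,Tw$ is the density of $(\xi+\xi')/\sqrt2$, where $\xi$ and $\xi'$ are independent with density $\varphi w$. By Prékopa's theorem, $Tw$ is log-concave. Write two independent copies of $\mathbf X$ as $(\mathbf U\pm\mathbf V)/\sqrt2$, where $\mathbf U$ and $\mathbf V$ are again independent copies. At fixed $U_i$, the product $w_i((U_i+V_i)/\sqrt2)\,w_i((U_i-V_i)/\sqrt2)$ is even and log-concave in $V_i$. It is therefore a mixture of indicators of symmetric intervals. The Khatri–Šidák inequality [17], $P(|V_i|\le a_i\text{ for all }i)\ge\prod_iP(|V_i|\le a_i)$, gives $\langle\prod_iw_i\rangle^2\ge\langle\prod_iTw_i\rangle$. Iterating,

$$
\Big\langle\prod_iw_i(X_i)\Big\rangle^{2^k}\ge\Big\langle\prod_i(T^kw_i)(X_i)\Big\rangle .
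$$

Each density $\varphi w_i$ is bounded and has mean zero and finite variance. By the local central limit theorem [18], $\varphi\,T^kw_i$ converges to a positive Gaussian density. By Fatou's lemma, the right side stays bounded away from zero as $k\to\infty$, so $\langle\prod_iw_i\rangle\ge1$.

We next prove the matching lower bound. Split $\mathbf X=\mathbf Y+\mathbf X'$ into independent centered Gaussian vectors with covariances $(R-LI)_+$ and $S=\min(R,L)$. Then $S\preceq LI$ and $S_{ii}=s_i$. The Gaussian Brascamp–Lieb inequality (Theorem 1(i) of Ref. [19]) states that, whenever $S\preceq\operatorname{diag}(r_iS_{ii})$, nonnegative functions $H_i$ satisfy

$$
\Big\langle\prod_iH_i(X_i')\Big\rangle\le\prod_i\langle H_i(X_i')^{r_i}\rangle^{1/r_i}.
$$

Apply it at fixed $\mathbf Y$, with $r_i=L/s_i$ and $H_i(x)=w_i(Y_i+x)$. The average $\langle H_i^{r_i}\rangle$ has the form of Eq. (15), with $n$ replaced by $Ln_i/\sqrt{s_i}$. Whatever the value of $\mathbf Y$, we thus have

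$$
\langle H_i^{r_i}\rangle^{1/r_i}\le e^{-(s_i/L)\,G(Ln_i/\sqrt{s_i})}\le e^{-(s_i/L)\,G(Ln_i)} .
$$

Averaging over $\mathbf Y$ and inserting the result in Eq. (14) completes the proof of Eq. (13).

We now return to nonnegative $R$ and reduce Eq. (13) to the scalar function

$$
\Psi_h(\Lambda)=\max_{n\ge0}\big[G(n)-hn-\tfrac12\Lambda n^2\big]\qquad(\Lambda>0).
$$

For $\Lambda\ge1$, the maximizer is $n=g(u)$, where $u\ge h$ and

$$
\Lambda=1+\frac{u-h}{g(u)},\qquad \Psi_h=f(u)+\tfrac12(u-h)g(u). \tag{17}
$$

Comparison with Eq. (4) shows that $f(h)\chi_h(m)=\Psi_h(\Lambda_m)$, where $\Lambda_m=1+(m-1)/\kappa$. Since $\Psi_h'=-n^2/2$, the function $\Psi_h$ decreases, and Eq. (8) follows. On the other hand,

$$
\Lambda\Psi_h(\Lambda)=\max_{t\ge0}\big[\Lambda G(t/\Lambda)-ht-\tfrac12t^2\big]
$$

is nondecreasing, because $G$ is concave and $G(0)=0$. In particular, $\Lambda n^2/2\le\Psi_h$ at the maximizer.

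For $\Lambda\ge1$, the maximizer also satisfies $n\le2(h+2)\Psi_h$. If $u\ge h+1$, this is immediate from Eq. (17). Otherwise, the standard Mills-ratio bound and $\Phi(u)\ge1/2$ give

$$
\Psi_h\ge f(u)\ge1-\Phi(u)\ge\frac{\varphi(u)}{u+1}\ge\frac{n}{2(h+2)} .
$$

Therefore $G(n)=\Psi_h+hn+\frac12\Lambda n^2\le2(h+1)^2\Psi_h$.

On the left of Eq. (13), take $L=1$ and set every $n_i$ equal to this maximizer. Since $s_i\ge1-\delta$, we obtain $F/K\ge\Psi_h(\Lambda)-\delta G(n)$. On the right, let $\bar n$ be the mean of the $n_i$. Concavity gives $\sum_iG(n_i)\le KG(\bar n)$. The Cauchy–Schwarz inequality gives

$$
\mathbf n^TR\mathbf n\ge\frac{(\sum_in_i\Lambda_i)^2}{K\Lambda}\ge\frac{K\bar n^2\Lambda}{b^2}.
$$

Altogether,

$$
[1-2(h+1)^2\delta]\,\Psi_h(\Lambda)\le\frac FK\le\Psi_h(\Lambda/b^2)\le b^2\,\Psi_h(\Lambda). \tag{18}
$$

It remains to express $\Lambda$ through the observable $m$. Expanding the threshold function in Hermite polynomials gives $C_{ij}=v\sum_{k\ge1}a_kR_{ij}^k$, with $a_k\ge0$, $a_1=\kappa$ and $\sum_ka_k=1$. Hence

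$$
\kappa R_{ij}\le C_{ij}/v\le\kappa R_{ij}+(1-\kappa)R_{ij}^2\le R_{ij},\qquad \kappa\Lambda\le m\le\Lambda. \tag{19}
$$

The matrix $Q=R-I$ has zero diagonal, so $(Q_+)_{ii}=(Q_-)_{ii}=\frac12|Q|_{ii}$. Together with $|Q|_{ii}^2\le(Q^2)_{ii}$, this gives the two estimates of $\delta$ stated after Eq. (3). Moreover, $\|Q_-\|\le1$ and $\|Q_+\|\le b\Lambda-1$, since the largest row sum bounds the spectrum of $R$. Therefore

$$
\sum_{j\ne i}R_{ij}^2=(Q_+^2)_{ii}+(Q_-^2)_{ii}\le\delta\,(\|Q_+\|+\|Q_-\|)\le\delta b\Lambda .
$$

Summing Eq. (19) over $j\ne i$ and adding $C_{ii}/v=1$, we find

$$
0\le\sum_jC_{ij}/v-[1+\kappa(\Lambda_i-1)]\le\delta b\Lambda . \tag{20}
$$

The average of Eq. (20) over $i$ gives $\Lambda\le\Lambda_m\le\Lambda(1+b\delta/\kappa)$. The two monotonicity properties of $\Psi_h$ then yield

$$
\Psi_h(\Lambda_m)\le\Psi_h(\Lambda)\le(1+b\delta/\kappa)\,\Psi_h(\Lambda_m).
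$$

Combined with Eq. (18), this proves Eq. (5).

Turning to the eigenvalue, the Rayleigh quotient of the constant vector gives $\lambda_1\ge M_2/K$. Also, $\lambda_1$ is at most the largest row sum of $C$. By Eqs. (19) and (20),

$$
\lambda_1/v\le b\,[1+\kappa(\Lambda-1)]+\delta b\Lambda\le b\,m\,(1+\delta/\kappa),
$$

which proves Eq. (6).

We next treat correlations of arbitrary strength. Equation (19) gives $\Lambda=K^{\alpha-1+o(1)}$. Take $L=\Lambda$ in Eq. (13). Since $(x-L)_+\le x^2/4L$ and $\operatorname{tr}R^2\le K\Lambda$, the mean of the $s_i$ is at least $3/4$. Choosing $n_i=t/\Lambda$ gives

$$
F\ge\frac K\Lambda\,\max_{t\ge0}\big[\tfrac34G(t)-ht-\tfrac12t^2\big].
$$

The maximum is positive because $G'(0^+)=\infty$, so $\beta\ge2-\alpha$. Next, $\mathbf n^TR\mathbf n\ge\sum_in_i^2$ for $\mathbf n\ge0$. Hence $F\le K\Psi_h(1)=Kf(h)$, so $\beta\le1$. Finally, $0\le C_{ij}\le v$ gives $(M_2/K)^2\le\lambda_1^2\le\operatorname{tr}C^2\le vM_2$. This proves the inequalities in Eq. (10).

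Every triple in that region is attained by independent groups of identical signals. For such clusters, $F/f(h)$ is the number of groups, $M_2/v$ is the sum of their squared sizes, and $\lambda_1/v$ is the largest size. Take one group of size about $K^\epsilon/3$ and about $K^\beta/3$ single regions. Divide the rest into groups of size about $K^{\alpha-1}/3$, rounding all sizes up to at least one. Up to constant factors, $F$ is then $K^\beta+K^{2-\alpha}$, $M_2$ is $K^{2\epsilon}+K^\beta+K^\alpha$, and $\lambda_1$ is $K^\epsilon+K^{\alpha-1}$. Under Eq. (10), these have the required exponents.

As $\Lambda\to\infty$, Eq. (17) gives $u^2\sim2\log\Lambda$ and hence $\Psi_h(\Lambda)\sim(\log\Lambda)/\Lambda$. If $b=K^{o(1)}$, the upper bound in Eq. (18) therefore gives $\beta\le2-\alpha$, while $\lambda_1\le vb\Lambda$ gives $\epsilon\le\alpha-1$. This proves Eq. (11).

For the amplitude, fix a large $L$ and put $s=1-\eta(L)$. Equation (13) with constant $\mathbf n$ gives

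$$
\frac FK\ge\frac sL\,\Psi_{h/s}\Big(\frac{\Lambda}{sL}\Big)\sim s^2\,\frac{\log\Lambda}{\Lambda}.
$$

Letting $L\to\infty$ and using Eq. (18) with $b\to1$, we obtain $F\sim K(\log\Lambda)/\Lambda$. Each eigenvalue $x$ of $R$ obeys $x^2\le Lx+b\Lambda(x-L)_+$. Thus $K^{-1}\operatorname{tr}R^2\le L+b\Lambda\eta(L)$ for every $L$, and so $K^{-1}\operatorname{tr}R^2=o(\Lambda)$. Equation (19) then gives $m\sim\kappa\Lambda$, and Eq. (12) follows.

A single system can display the whole crossover under the actual PRG pairing rule. Place the regions at the leaves of a binary tree. Give two leaves the correlation $\rho_j=\rho\,2^{-\gamma(j-1)}$ if their smallest common block has size $2^j$, with $0<\rho,\gamma<1$. Since $C_{ij}$ increases strictly with $R_{ij}$, the PRG merges sibling blocks at every step. Let $B_j$ be block diagonal with all-ones blocks of size $2^j$. On a cluster of size $K=2^k$,

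$$
R=(1-\rho)I+\sum_{j<k}(\rho_j-\rho_{j+1})B_j+\rho_kB_k,\qquad 
\Lambda=1+\rho\,\frac{K^{1-\gamma}-1}{2^{1-\gamma}-1}.
$$

Hence $b=1$ and $\delta\le\rho$ for every $K$. The terms up to level $j$ have norm at most $2^j$, and the remaining ones have diagonal at most $\rho_{j+1}$, so $\eta(2^j)\le\rho_{j+1}$. For small $\rho$, the flow follows $\chi_h$ at all scales with relative error $O(\rho)$. It passes through the plateau of Table I and ends at $(\alpha,\beta,\epsilon)=(2-\gamma,\gamma,1-\gamma)$.

The same curve arises for spiking neurons, with no threshold at all. Let the spike counts be conditionally independent Poisson variables with means $\mu_ie^{Y_i-A_{ii}/2}$. Here $\mathbf Y$ is centered Gaussian, with covariances $0\le A_{ij}\le a$. The rates $\mu_i$ may be heterogeneous, and balance now means that $\sum_jA_{ij}\mu_j=We^W$ is the same for all $i$. Put $\mu=\sum_i\mu_i$ and $n_i=\mu_ie^{-W}$, so that $(A\mathbf n)_i=W$ and

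$$
P_0=\Big\langle\exp\Big(-\sum_in_ie^{W+Y_i-A_{ii}/2}\Big)\Big\rangle .
$$

Shifting $\mathbf Y$ by $-A\mathbf n$ and applying Jensen's inequality gives $F\le\mu e^{-W}(1+W/2)$. Applying $e^y\ge1+y$ to the inner exponentials gives $F\ge\mu e^{-W}(1+W/2-a/2)$. The Fano factor of the total count is $m=1+\mu^{-1}\sum_{ij}\mu_i\mu_j(e^{A_{ij}}-1)$, which lies between $1+We^W$ and $e^a(1+We^W)$. Since $0<\omega<1$ in Eq. (9), we conclude that

$$
1-\frac a2\le\frac{F}{\mu\,\chi_\infty(m)}\le e^{a}. \tag{21}
$$

For a single latent variable, this form is the known Lambert-function approximation to the lognormal Laplace transform [20]. Equation (21) holds for any number of latent variables, and it offers a reason why spiking and fMRI exponents lie near the same line [6].

In conclusion, for weakly correlated balanced clusters the silence and variance exponents are tied by an explicit curve, and $\beta=(3-\alpha)/2$ approximates its initial plateau. At large scales, balanced Gaussian clusters of any correlation strength obey $\beta=2-\alpha$. Agreement with Eq. (1) therefore does not by itself indicate a critical point.

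The main limitation is that Eqs. (5) and (21) are precise only for weak correlations. Since $m\le\Lambda\le1+K\delta$, reaching $m=5$ at $K=64$ already requires $\delta>0.06$, where our constants are uninformative. The match between Table I and the fitted slope of Ref. [5] is thus evidence for the mechanism, but it is not a consequence of the theorem. Equation (13) does apply at any correlation strength. Our bounds also concern the population statistics of individual clusters, and they do not address sampling error or non-Gaussian signals. We have analyzed no new data.

Finally, the theory makes two predictions that a fixed linear relation does not. The initial slope, $\omega(1)=p/[2(1-p)|\log(1-p)|]$, should rise from 0.506 at $h=2$ to 0.546 at $h=1$ and to 0.72 as $h\to0$. At fixed threshold, the slope should drift toward one as clusters grow. Both can be tested on existing recordings, and in other complex systems observed through threshold crossings.

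---

[1] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975).

[2] L. Meshulam, J. L. Gauthier, C. D. Brody, D. W. Tank, and W. Bialek, Phys. Rev. Lett. **123**, 178103 (2019).

[3] G. B. Morales, S. di Santo, and M. A. Muñoz, Proc. Natl. Acad. Sci. USA **120**, e2208998120 (2023).

[4] A. Ponce-Alvarez, M. L. Kringelbach, and G. Deco, Commun. Biol. **6**, 627 (2023).

[5] D. M. Castro, E. P. Raposo, M. Copelli, and F. A. N. Santos, arXiv:2411.09098 (November 2024); revised version in Phys. Rev. Lett. **135**, 198401 (2025).

[6] B. Liu, E. Abdelaleem, and A. Sederberg, arXiv:2612.23510 (2026).

[7] M. C. Morrell, A. J. Sederberg, and I. Nemenman, Phys. Rev. Lett. **126**, 118302 (2021).

[8] S. D. M. White, Mon. Not. R. Astron. Soc. **186**, 145 (1979).

[9] D. J. Croton *et al.*, arXiv:astro-ph/0401406 (2004).

[10] W. C. Saslaw and A. J. S. Hamilton, Astrophys. J. **276**, 13 (1984).

[11] E. Bolthausen, J.-D. Deuschel, and O. Zeitouni, Commun. Math. Phys. **170**, 417 (1995).

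[12] A. Dembo and S. Mukherjee, arXiv:1508.06659 (2015).

[13] N. Feldheim, O. Feldheim, and S. Muirhead, arXiv:2605.20587 (2026).

[14] S. Nakamura and H. Tsuji, arXiv:2504.04337 (2025).

[15] E. Milman, arXiv:2501.11018 (2025).

[16] A. Bakshi, arXiv:2608.05331 (2026), Sec. 4, and the earlier work cited there for Lemma 4.2.

[17] C. G. Khatri, Ann. Math. Stat. **38**, 1853 (1967); Z. Šidák, J. Am. Stat. Assoc. **62**, 626 (1967).

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XV.5.

[19] W.-K. Chen, N. Dafnis, and G. Paouris, Adv. Math. **280**, 643 (2015); arXiv:1306.2410.

[20] S. Asmussen, J. L. Jensen, and L. Rojas-Nandayapa, Methodol. Comput. Appl. Probab. **18**, 441 (2016).
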